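\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vt}{\vartheta}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Global regularity and convergence to equilibrium for a non-isothermal model of two-phase fluids in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
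\maketitle

\begin{abstract}\noindent
We study the non-isothermal Navier--Stokes--Cahn--Hilliard system of Eleuteri, Rocca and Schimperna on the three-dimensional torus, with heat conductivity $1+\vt^q$ for any $q>1$. Solutions are shown to be global, smooth and unique for data of any size, both in the Stokes regime and at small Reynolds number. At any Reynolds number they remain smooth under the Prodi--Serrin condition on the velocity alone. Data of finite energy and entropy generate weak solutions that are smooth outside a bounded set of times of finite $1/2$-dimensional Hausdorff measure. For analytic potentials, the global solutions so obtained converge to a single equilibrium. The main step is a Morrey estimate for the dissipation, which overcomes the supercriticality of the energy.
\end{abstract}

\section{Introduction}

This paper is about a diffuse interface model for a heat conducting mixture of two incompressible fluids on the torus $\Omega=\RR^3/\mathbb Z^3$. The velocity $\vu$, the order parameter $\fhi$, the chemical potential $\mu$ and the absolute temperature $\vt$ satisfy
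\begin{align}
 &\dive\vu=0,\label{incom}\\
 &\rho(\vu_t+\vu\cdot\nabla\vu)+\nabla p=\Delta\vu-\dive(\nabla\fhi\otimes\nabla\fhi),\label{ns}\\
 &\fhi_t+\vu\cdot\nabla\fhi=\Delta\mu,\label{ch1}\\
 &\mu=-\Delta\fhi+F'(\fhi)-\vt,\label{ch2}\\
 &\vt_t+\vu\cdot\nabla\vt+\vt\Delta\mu-\dive(\kappa(\vt)\nabla\vt)=|\nabla\vu|^2+|\nabla\mu|^2.\label{heat}
\end{align}
Here $p$ is the pressure, $F$ is a potential such as $(\fhi^2-1)^2/4$, and $\kappa(\vt)=1+\vt^q$ is the heat conductivity. The constant $\rho\ge0$ plays the role of a Reynolds number. The value $\rho=1$ gives the system treated in two dimensions in \cite{EGS}, while $\rho=0$ describes creeping flow. The quadratic sources in \eqref{heat} make the model consistent with both laws of thermodynamics. The natural a priori bounds control them only in $L^1$.

The model was derived by Eleuteri, Rocca and Schimperna \cite{ERS} along the lines of Fr\'emond's theory of phase change \cite{BFL}. In three dimensions, and with a power-like specific heat, they constructed weak solutions for which \eqref{heat} is replaced by an energy balance and an entropy inequality, following \cite{BFM}. Generalized solutions and weak--strong uniqueness were later studied by Lasarzik \cite{Las}. In two dimensions and for $q\ge2$, strong solutions were obtained in \cite{ERS2}. Eleuteri, Gatti and Schimperna \cite{EGS} then proved further regularity, uniqueness, and the existence of $\omega$-limit sets and of a global attractor; see also \cite{IZ} for the system without flow.

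In three dimensions, solving \eqref{heat} itself was regarded in \cite{ERS2} as out of reach. One obstacle is the Navier--Stokes system. The coupling \eqref{ch1}--\eqref{heat} is a second obstacle, since its energy is supercritical even without flow. We know of no earlier large-data regularity theorem for this coupling in three dimensions. For its second order (Allen--Cahn) analogue without flow, see \cite{FPR} for fast growing conductivities and \cite{LRS} for weak and local strong solutions. Recent work on related non-isothermal Cahn--Hilliard systems includes \cite{BF,DMN,GGKT}. For the isothermal theory we refer to \cite{Abels}.

We remove the second obstacle for every $q>1$. This has three consequences.
\begin{itemize}
\item The problem is globally well posed for data of any size if $\rho=0$, and also if $\rho$ is small in terms of the data.
\item For every $\rho>0$, a singularity can only come from the velocity. The Prodi--Serrin criterion and Leray's structure theorem hold for the full system. In particular, there are weak solutions that satisfy \eqref{heat} classically at almost every time and at all large times.
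\item For analytic $F$ these global solutions converge to a single equilibrium. If $\rho=0$, there is a global attractor.
\end{itemize}
We do not settle global regularity for large $\rho$, where the usual Navier--Stokes difficulty remains. Singular potentials and exponents $q\le1$ are not covered.

Section~\ref{sec:motiv} lists the assumptions and explains the method, and Section~\ref{sec:main} states the results. Global regularity is proved in Sections~\ref{sec:basic}--\ref{sec:high}. Weak solutions are constructed in Section~\ref{sec:weak}, and the long-time behavior is analyzed in Section~\ref{sec:long}.

\section{Assumptions and motivation}\label{sec:motiv}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and put $\|\cdot\|=\|\cdot\|_2$. Velocities are solenoidal and have zero mean, which a Galilean change of frame always achieves. We set $|\vu|_s=\|(-\Delta)^{s/2}\vu\|$ and denote by $\mathbb P$ the projection onto such fields. The space $W^{k,1}_p$, for $k=2,4$, consists of the functions having $k$ space derivatives and one time derivative in $L^p$. Besides the Sobolev and Gagliardo--Nirenberg inequalities, we use
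\begin{align}
 \|f^{a/2}\|_{H^1}^2&\le C_a\big(\|f\|_1^a+\|\nabla f^{a/2}\|^2\big)\qquad(f\ge0,\ a\ge2),\label{poinc}\\
 \int_{|x-x_0|<1/4}\frac{|f|^2}{|x-x_0|}&\le C\|f\|_{H^{1/2}}^2.\label{hardy}
\end{align}
These are the nonlinear Poincar\'e inequality and the fractional Hardy inequality.

Throughout the paper we assume that, for some $\lambda,c_F\ge0$,
\begin{align}
 &F\in C^\infty(\RR),\qquad F\ge0,\qquad -\lambda\le F''(r)\le c_F(1+r^2),\tag{F}\label{F}\\
 &\kappa(r)=1+r^q,\qquad q>1.\tag{K}\label{K}
\end{align}
We put $K(r)=\int_0^r\kappa$ and $J(r)=\int_0^rK$. We often write $K$ for $K(\vt)$, and similarly for other functions of $\vt$. We also set
\[
 w=\mu+\vt=-\Delta\fhi+F'(\fhi).
\]
Smooth solutions $z=(\vu,\fhi,\vt)$ conserve mass and energy,
\[
 m=\io\fhi,\qquad \calE=\io\Big(\frac\rho2|\vu|^2+\frac12|\nabla\fhi|^2+F(\fhi)+\vt\Big).
\]
The entropy density $s=\log\vt+\fhi$ satisfies
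\begin{equation}\label{entropy}
 s_t+\vu\cdot\nabla s-\Delta\Big(\log\vt+\frac{\vt^q}q\Big)
 =\varsigma:=\frac{|\nabla\vu|^2+|\nabla\mu|^2}{\vt}+\frac{\kappa|\nabla\vt|^2}{\vt^2}.
\end{equation}
In particular $\io\log\vt$ is nondecreasing. The two classes of data are
\begin{align*}
 \calH&=\{z\in L^2\times H^1\times L^1:\ \vt>0\text{ a.e.},\ \log\vt\in L^1\},\\
 \calX&=\{z\in W^{7/4,8}\times W^{7/2,8}\times W^{7/4,8}:\ \min\vt>0\}.
\end{align*}
A \emph{strong solution} is one with $\vt>0$ and $(\vu,\fhi,\vt)\in W^{2,1}_8\times W^{4,1}_8\times W^{2,1}_8$ on compact time intervals. It is then continuous with values in $\calX$. If $\rho=0$, the velocity is determined by $\fhi$ at each time and is omitted from these definitions.

Let us explain the difficulty. The higher order estimate of \cite{ERS2} combines the time derivative of \eqref{ch2} with the test of \eqref{heat} by $K(\vt)$. It requires a bound for $|\nabla\mu|^2$ in $L^2(H^{-1})$. In three dimensions, interpolation gives
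\[
 \big\||\nabla\mu|^2\big\|_{H^{-1}}^2\le\delta\|\nabla\mu\|_{H^2}^2+C_\delta\|\nabla\mu\|^{14/3}.
\]
Since only $\int\|\nabla\mu\|^2\,\mathrm dt$ is known to be finite, Gronwall's lemma tolerates the exponent $4$ and no more.

The failure reflects a scaling. Drop $\vu$, $F$ and heat conduction. The system is then invariant under
\[
 (\fhi,\mu,\vt)\mapsto(\fhi,\ell^2\mu,\ell^2\vt)(\ell x,\ell^4t),
\]
and the energy on $\RR^d$ is multiplied by $\ell^{2-d}$. So the energy is critical for $d=2$ and supercritical for $d=3$. A conductivity $\vt^q$ preserves the invariance when $q=1$, and dominates at small scales exactly when $q>1$.

We therefore work on cylinders of radius $r$ and height $r^4$, where the scale invariant size of $\iint|\nabla\mu|^2$ is $r$. We prove the better bound $r^{1+\sigma}$ for some $\sigma>0$. The mechanism is a feedback loop with a small gain. The dissipation controls $\vt^{q+1}$. A concave function of $\vt$ is a supersolution, so a \emph{lower} power of $\vt$ controls $\nabla\vt$. Finally, $\nabla\vt$ controls the dissipation through \eqref{ch1}--\eqref{ch2}. A product inequality then converts this bound into the missing estimate in $L^2(H^{-1})$.

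Several tools are adapted from classical sources. These are Moser's estimate for supersolutions \cite{Moser}, the test functions of Boccardo and Gallou\"et \cite{BG}, Campanato's iteration \cite{Gia}, and the dyadic expression of the $H^{-1}$ norm behind Wolff's inequality \cite{AH}. For the velocity we follow \cite{FK,Leray,Scheffer,Serrin}.

\section{Main results}\label{sec:main}

The letters $c,C$ denote positive constants independent of the solution. By $Q_0$ we denote nondecreasing functions of $\calE$ and $|m|$ that depend only on $F$ and $q$. In particular, $Q_0$ is independent of $\rho$ and of time.

\begin{theorem}[Global regularity]\label{thm:main}
Assume \eqref{F} and \eqref{K}, and let $\rho\ge0$ and $z_0\in\calX$. Then \eqref{incom}--\eqref{heat} has a unique strong solution with $z(0)=z_0$ on a maximal interval $[0,T^*)$. It is smooth for $t>0$ and depends continuously on $z_0$. Moreover:
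\begin{itemize}
\item[\rm(a)] If $\rho=0$, then $T^*=\infty$.
\item[\rm(b)] There are $c_0>0$ and $Q_0$ such that $T^*=\infty$ whenever
\[
 \rho\,|\vu_0|_{1/2}+\rho^{1/2}Q_0(\calE,|m|)\le c_0.
\]
For any given $z_0$, this holds for all sufficiently small $\rho$.
\item[\rm(c)] If $\rho>0$ and $T^*<\infty$, then $\int_0^{T^*}\|\vu\|_b^a\,\mathrm dt=\infty$ for all $3<b\le\infty$ with $2/a+3/b=1$.
\end{itemize}
In cases {\rm(a)} and {\rm(b)} we also have $\int_0^\infty|\vu|_{3/2}^2\,\mathrm dt<\infty$.
\end{theorem}

The theorem rests on the following smoothing estimate. Apart from one critical norm of the velocity, it involves only conserved quantities.

\begin{theorem}[Smoothing]\label{thm:smooth}
Let $z$ be a strong solution on $[0,t_1]$, let $0<\tau\le\min\{1,t_1\}$, and set
\[
 U=\int_{t_1-\tau}^{t_1}|\vu|_{3/2}^2\,\mathrm dt.
\]
For every $p<\infty$ there is a number $Q$, depending only on $F,q,\rho,p$ and on upper bounds for $\calE,|m|,U,1/\tau$, such that
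\[
 \|\vu\|_{W^{2,1}_p}+\|\fhi\|_{W^{4,1}_p}+\|\vt\|_{W^{2,1}_p}\le Q
 \quad\text{on }\Omega\times(t_1-\tau/8,t_1),
\]
and $\min\vt(t_1)\ge Q^{-1}\exp\big(\io\log\vt_0\big)$. If $\rho=0$, the term with $\vu$ is omitted and $U\le Q_0$.
\end{theorem}

The next result needs no restriction on the Reynolds number or on the size of the data.

\begin{theorem}[Weak solutions]\label{thm:weak}
Let $\rho>0$ and $z_0\in\calH$. There exist functions $(\vu,\fhi,\mu,\vt)$ on $\Omega\times(0,\infty)$ and a set $\Sigma\subset(0,\infty)$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\Sigma\cup\{0\}$ is compact and has finite $1/2$-dimensional Hausdorff measure.
\item[\rm(ii)] At positive times outside $\Sigma$, the functions are smooth, $\vt>0$, all of \eqref{incom}--\eqref{heat} hold pointwise, and $\calE(z(t))=\calE(z_0)$.
\item[\rm(iii)] $\nabla\vu,\nabla\mu,\nabla\vt\in L^2(\Omega\times(0,\infty))$. Equations \eqref{incom}--\eqref{ch2} hold in distributions on the whole time interval, with initial values $\vu_0,\fhi_0$. For all $0\le\zeta\in C_c^\infty(\Omega\times[0,\infty))$,
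\begin{equation}\label{entineq}
 \io s_0\zeta(0)+\iint\Big[s(\zeta_t+\vu\cdot\nabla\zeta)+\Big(\log\vt+\frac{\vt^q}q\Big)\Delta\zeta+\varsigma\zeta\Big]\le0.
\end{equation}
\item[\rm(iv)] For some $T_0>0$, $z$ is a strong solution on $[T_0,\infty)$ and
\begin{equation}\label{unif}
 \sup_{t\ge T_0}\int_t^{t+1}|\vu|_{3/2}^2<\infty.
\end{equation}
\end{itemize}
\end{theorem}

Our last theorem applies to the solutions of Theorem~\ref{thm:main}(a),(b) and of Theorem~\ref{thm:weak}.

\begin{theorem}[Long-time behavior]\label{thm:long}
Let $z$ be a strong solution on $[T_0,\infty)$ satisfying \eqref{unif}. As $t\to\infty$, $\vu(t)\to\boldsymbol0$ and $\vt(t)\to\vt_\infty$ in $C^1(\Omega)$, where $\vt_\infty>0$ is a constant. The orbit of $\fhi$ is relatively compact in $C^3(\Omega)$, and its limit points solve
\begin{equation}\label{stat}
 -\Delta\fhi_\infty+F'(\fhi_\infty)=\io F'(\fhi_\infty).
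\end{equation}
If $F$ is real analytic, then $\fhi(t)$ converges in $C^3(\Omega)$ to a single solution of \eqref{stat}.

If $\rho=0$, then for all $M,m,R$ the solution semigroup has a compact global attractor in
\[
 \calX_{M,m,R}=\Big\{z\in\calX:\ \calE\le M,\ \io\fhi=m,\ \io\log\vt\ge-R\Big\},
\]
provided this set is nonempty. The attractor attracts the whole set uniformly.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}, part I: local solutions and first estimates}\label{sec:basic}

To prepare for Theorem~\ref{thm:weak}, we replace $\vu\cdot\nabla\vu$ in \eqref{ns} by $\vv\cdot\nabla\vu$, where
\[
 \vv=e^{\eps\Delta}\vu,\qquad 0\le\eps\le1.
\]
This affects neither the conservation laws nor \eqref{entropy}. Every Lebesgue or Sobolev norm of $\vv$ is bounded by the same norm of $\vu$. Hence the estimates below, including Theorem~\ref{thm:smooth}, are uniform in $\eps$.

\subsection{Local solutions}

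\begin{lemma}\label{lem:local}
Each $z_0\in\calX$ generates a unique maximal strong solution. It is smooth for $t>0$ and depends continuously on $z_0$. If $T^*<\infty$, it does not remain in a compact subset of $\calX$.
\end{lemma}

\begin{proof}
Take $(\vu,\fhi,s)$ as unknowns, so that $\vt=e^{s-\fhi}$, and replace \eqref{heat} by \eqref{entropy}. The system becomes
\[
 \rho\vu_t-\Delta\vu=\mathbb PN_1,\qquad
 s_t-\kappa(\vt)\Delta s=N_2,\qquad
 \fhi_t+\Delta^2\fhi+\vt\Delta s=N_3.
\]
The $N_i$ are smooth functions of $\vu,\vv,s$, of their gradients, and of the derivatives of $\fhi$ up to order three. For $\rho=0$ we solve the first equation for $\vu$ and substitute the result into the other two.

We have $W^{2,1}_8\subset C_t(C^1)$ and $W^{4,1}_8\subset C_t(C^3)$, with room for H\"older continuity. So the $N_i$ are terms of lower order. Once $\vt$ is frozen at $\vt_0$ on the left, the linear system is triangular, and each of its equations has maximal $L^8$ regularity. The contraction argument for quasilinear parabolic systems \cite[Ch.~5]{PS} now gives existence, uniqueness and continuous dependence. The existence time is uniform on compact subsets of $\calX$. Smoothness follows by taking difference quotients and applying the same linear theory.
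\end{proof}

\subsection{Estimates at the level of the energy}

We fix
\[
 \gamma=\min\{q-1,1/2\},\qquad
 \calG=(1+\vt)^{q-1-\gamma}|\nabla\vt|^2+(1+\vt)^{-\gamma}|\nabla\mu|^2.
\]
Note that $\calG\ge|\nabla\vt|^2$.

\begin{lemma}\label{lem:super}
There is a function $\Psi$ with $\Psi(0)=0$, whose derivative $\psi$ satisfies $(1+r)^{-\gamma}\le\psi(r)\le C(1+r)^{-\gamma}$, such that strong solutions obey
\begin{equation}\label{super}
 \partial_t\Psi(\vt)+\dive\big(\vu\Psi+\vt\psi\nabla\mu-\kappa\psi\nabla\vt\big)\ge c\,\calG.
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{heat} by $\psi(\vt)$, we find that the left side of \eqref{super} equals $\psi|\nabla\vu|^2+\mathfrak q[\psi]$, where
\[
 \mathfrak q[\psi]=\psi|\nabla\mu|^2+(\vt\psi)'\,\nabla\vt\cdot\nabla\mu-\kappa\psi'|\nabla\vt|^2.
\]
Let $\psi_1=(1+\vt)^{-1}$ and $\psi_2=(1+\vt)^{-\gamma}$. Since $(\vt\psi_1)'=\psi_1^2$ and $0\le(\vt\psi_2)'\le\psi_2$, Young's inequality gives
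\[
 \mathfrak q[\psi_1]\ge\frac{|\nabla\vt|^2}{2(1+\vt)^2},\qquad
 \mathfrak q[\psi_2]\ge\frac{\psi_2}2|\nabla\mu|^2+\psi_2\Big(\frac{\gamma\kappa}{1+\vt}-\frac12\Big)|\nabla\vt|^2.
\]
As $q>1$, there is $\vt_*$ such that $\gamma\kappa\ge1+\vt$ for $\vt\ge\vt_*$. The form $\mathfrak q$ is linear in $\psi$, so $\psi=2(1+\vt_*)^2\psi_1+\psi_2$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:basic}
Strong solutions satisfy
\begin{equation}\label{basic1}
 \sup_t\Big(\|\fhi\|_{H^1}+\|\vt\|_1+\Big|\io\mu\Big|\Big)
 +\int_0^{T^*}\!\big(\|\nabla\vu\|^2+\|\nabla\mu\|^2+\|\nabla\vt\|^2\big)\le Q_0.
\end{equation}
On every time interval $I$ of length $|I|\le1$,
\begin{align}
 &\int_I\Big(\|\fhi\|_{H^3}^2+\io(1+\vt)^{q+1}\Big)\le Q_0,\label{basic2}\\
 &\int_I\big(\|\nabla F'(\fhi)\|^2+\|\vu\|^2+\|\vu\fhi\|^2\big)\le C_\rho Q_0|I|^{1/2}.\label{basic3}
\end{align}
\end{lemma}

\begin{proof}
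The conservation laws bound $\|\fhi\|_{H^1}$ and $\|\vt\|_1$. They also bound $\io\mu=\io(F'(\fhi)-\vt)$, because $F'$ has cubic growth. Integrating \eqref{super} in space and time gives $\iint\calG\le C(1+\calE)$. Integrating \eqref{heat} gives
\[
 \iint\big(|\nabla\vu|^2+|\nabla\mu|^2\big)\le\calE+\iint|\nabla\vt||\nabla\mu|.
\]
This proves \eqref{basic1}.

Since $3\gamma/2\le1$, H\"older's and Sobolev's inequalities and \eqref{poinc} yield
\[
 \io(1+\vt)^{q+1}\le\big\|(1+\vt)^{q+1-\gamma}\big\|_3\big\|(1+\vt)^\gamma\big\|_{3/2}\le Q_0\Big(1+\io\calG\Big).
\]
Next, we have
\[
 \|\nabla F'(\fhi)\|\le\|F''(\fhi)\|_3\|\nabla\fhi\|_6\le Q_0\|\fhi\|_{H^2},\qquad
 \|\fhi\|_{H^2}^2\le Q_0\|\fhi\|_{H^3}.
\]
The identity $\nabla\Delta\fhi=\nabla F'(\fhi)-\nabla w$ then gives $\|\fhi\|_{H^3}\le Q_0(1+\|\nabla w\|)$, and \eqref{basic2} follows.

In particular $\fhi$ is bounded in $L^4(I;H^2)$. Also $\vu$ is bounded in $L^4(I;L^3)$. For $\rho>0$ this follows from $\|\vu\|_3^2\le C\|\vu\|\|\nabla\vu\|$. For $\rho=0$ it follows from the Stokes estimate
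\[
 \|\vu\|_3\le C\|\nabla\vu\|_{3/2}\le C\|\nabla\fhi\|_3^2\le Q_0\|\fhi\|_{H^2}.
\]
As $\|\vu\fhi\|\le\|\vu\|_3\|\fhi\|_6$, H\"older's inequality in time gives \eqref{basic3}.
\end{proof}

\subsection{The velocity}

The projected capillary force equals $-\mathbb P(\fhi\nabla w)$, and
\begin{equation}\label{force}
 \|\fhi\nabla w\|_{H^{-1/2}}\le C\|\fhi\|_6\|\nabla w\|\le Q_0\|\nabla w\|.
\end{equation}
By \eqref{basic1}, the right side is square integrable over the whole time interval.

Test \eqref{ns} by $(-\Delta)^{1/2}\vu$. For $3\le b\le\infty$, H\"older's and Sobolev's inequalities bound the convective term by $C\rho\|\vv\|_b|\vu|_{1+3/(2b)}^2$. After interpolation we obtain
\begin{equation}\label{FK}
 \rho\ddt|\vu|_{1/2}^2+\frac32|\vu|_{3/2}^2
 \le C\rho\|\vv\|_b|\vu|_{1/2}^{1-3/b}|\vu|_{3/2}^{1+3/b}+Q_0\|\nabla w\|^2.
\end{equation}
For $\rho=0$ this gives $\int_0^{T^*}|\vu|_{3/2}^2\le Q_0$, which is the last claim of Theorem~\ref{thm:smooth}.

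\section{Proof of Theorem \ref{thm:main}, part II: the Morrey estimate}\label{sec:morrey}

From here to the end of Subsection~\ref{sub:boot} we work in the setting of Theorem~\ref{thm:smooth}. We write $a\lesssim b$ for $a\le Qb$, with $Q$ as in that theorem. Set
\[
 V=|\nabla\mu|+|\nabla\vt|,\qquad R=\frac{\tau^{1/4}}4,\qquad \sigma=\frac{4\gamma}{q+1}.
\]
Then $0<\sigma<2\gamma\le1$. We write \eqref{heat} in the form
\begin{equation}\label{heatdiv}
 \vt_t+\dive(\vu\vt+\vt\nabla\mu)-\Delta K=S,\qquad
 S=\nabla\vt\cdot\nabla\mu+|\nabla\mu|^2+|\nabla\vu|^2,
\end{equation}
and note that $|S|\le V|\nabla\mu|+|\nabla\vu|^2$.

\begin{proposition}\label{prop:morrey}
Let $x_0\in\Omega$ and $t_0\in[t_1-\tau/2,t_1]$, and put $\calC_r=B_r(x_0)\times(t_0-r^4,t_0)$. Then
\[
 \iint_{\calC_r}V^2\lesssim r^{1+\sigma}\qquad\text{for }0<r\le R/2.
\]
\end{proposition}

\begin{proof}
Define
\[
 \Theta=1+\sup_{0<r\le R}\Big(\frac1{r^3}\iint_{\calC_r}(1+\vt)^{q+1}+\frac1r\int_{B_r(x_0)}(1+\vt(t_0))\Big).
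\]
This is finite because the solution is smooth. We first bound the dissipation in terms of $\Theta$, and then $\Theta$ in terms of the dissipation.

Since $|\calC_r|=Cr^7$ and $q+1-\gamma\ge2$, H\"older's inequality gives, for $r\le R$,
\begin{align}
 \iint_{\calC_r}(1+\vt)^2\le\iint_{\calC_r}(1+\vt)^{q+1-\gamma}
 &\le Cr^7(\Theta r^{-4})^{1-\frac\gamma{q+1}}\le C\Theta r^{3+\sigma},\label{gain1}\\
 \int_{B_r(x_0)}(1+\vt(t_0))^{1-\gamma}&\le Cr^3(\Theta r^{-2})^{1-\gamma}\le C\Theta r^{1+\sigma}.\label{gain2}
\end{align}
The factor $r^\sigma$ is the gain that comes from $q>1$.

\smallskip\noindent\emph{Step 1: the temperature gradient.}
Let $r\le R$. Take a cutoff $0\le\eta\le1$ that equals $1$ on $\calC_{r/2}$ and vanishes near the bottom and the side of $\calC_r$, with $\eta_t\ge0$ and $|\nabla\eta|\le C/r$. Multiply \eqref{super} by $\eta^2$. Since $\Psi\ge0$, the term containing $\eta_t$ has a favorable sign, and
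\[
 c\iint\calG\eta^2\le\io\Psi\eta^2\Big|_{t=t_0}
 +2\iint\big(|\vu|\Psi+\vt\psi|\nabla\mu|+\kappa\psi|\nabla\vt|\big)\eta|\nabla\eta|.
\]
By Young's inequality, the last term is at most
\[
 \frac c2\iint\calG\eta^2+C\iint_{\calC_r}\Big(|\vu|^2+\frac{(1+\vt)^{q+1-\gamma}}{r^2}\Big).
\]
Now \eqref{gain1}, \eqref{gain2}, and \eqref{basic3} with $|I|=r^4$ give
\begin{equation}\label{step1}
 \iint_{\calC_{r/2}}|\nabla\vt|^2\lesssim\Theta r^{1+\sigma}.
\end{equation}

\smallskip\noindent\emph{Step 2: the chemical potential.}
Equations \eqref{ch1}--\eqref{ch2} read
\[
 \fhi_t+\Delta^2\fhi=\dive G,\qquad G=\nabla F'(\fhi)-\nabla\vt-\vu\fhi.
\]
By \eqref{step1} and \eqref{basic3}, we have $\iint_{\calC_r}|G|^2\lesssim\Theta r^{1+\sigma}$ for $r\le R/2$.

Let $\fhi_1$ solve the same equation on $\Omega\times(t_0-r^4,t_0)$, with $G\mathbf 1_{\calC_r}$ in place of $G$ and with zero initial value. Testing by $-\Delta\fhi_1$ gives $\iint|\nabla\Delta\fhi_1|^2\le\iint_{\calC_r}|G|^2$. The function $y=\nabla\Delta(\fhi-\fhi_1)$ solves $y_t+\Delta^2y=0$ in $\calC_r$. It therefore satisfies the interior estimate
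\[
 \sup_{\calC_{r/2}}|y|^2\le Cr^{-7}\iint_{\calC_r}|y|^2.
\]
Hence $P(r)=\iint_{\calC_r}|\nabla\Delta\fhi|^2$ obeys
\[
 P(r')\le C(r'/r)^7P(r)+Q\Theta r^{1+\sigma}\qquad(0<r'\le r\le R/2).
\]
Since $1+\sigma<7$, the iteration lemma \cite[Ch.~III, Lemma~2.1]{Gia} yields
\[
 P(r)\le C\big(R^{-1-\sigma}P(R/2)+Q\Theta\big)r^{1+\sigma}.
\]
Here $P(R/2)\lesssim1$ by \eqref{basic2}. Using $\nabla\mu=-\nabla\Delta\fhi+\nabla F'(\fhi)-\nabla\vt$, \eqref{step1} and \eqref{basic3}, we conclude that
\begin{equation}\label{step2}
 \iint_{\calC_r}\big(V^2+|\vu|^2\big)\lesssim\Theta r^{1+\sigma}\qquad(r\le R/2).
\end{equation}

\smallskip\noindent\emph{Step 3: the bound for $\Theta$.}
Radii $r\in[R/2,R]$ contribute at most $Q$ to $\Theta$, by Lemma~\ref{lem:basic}. Fix $r\le R/2$, write $x$ for $x-x_0$, and put
\[
 d=\big((|x|^2+r^2)^2+t_0-t\big)^{1/4}.
\]
Then $\partial_td^{-1}=\frac14d^{-5}$ and $\nabla d^{-1}=-(|x|^2+r^2)x\,d^{-5}$. Moreover,
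\begin{equation}\label{superh}
 -\Delta d^{-1}=(5|x|^2+3r^2)d^{-5}-5|x|^2(|x|^2+r^2)^2d^{-9}\ge3r^2d^{-5}.
\end{equation}
Let $\eta$ be a cutoff as in Step~1, now for $\calC_R$, with also $|\eta_t|\le CR^{-4}$ and $|\Delta\eta|\le CR^{-2}$. Testing \eqref{heatdiv} by $\zeta=\eta/d$ gives
\[
 \io\vt\zeta\Big|_{t=t_0}+\iint K(-\Delta\zeta)
 =\iint\big[\vt\zeta_t+\vt(\vu+\nabla\mu)\cdot\nabla\zeta+S\zeta\big].
\]

On $\calC_r$, the function $d$ is comparable to $r$. Where $\eta$ is not constant, we have $d\ge R/2$. So, by \eqref{superh} and \eqref{basic2}, the left side is at least
\[
 \frac cr\int_{B_r(x_0)}\vt(t_0)+\frac c{r^3}\iint_{\calC_r}K-Q.
\]
On the right side, $\iint|\nabla\vu|^2\zeta\le CU$ by \eqref{hardy}, because $d\ge|x|$. By Young's inequality, the other terms are bounded by a constant times
\[
 \iint_{\calC_R}\Big(\frac\vt{d^5}+\frac{\vt^2}{d^3}+\frac{V^2+|\vu|^2}d\Big).
\]

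Let $r_0\le R/2$, to be chosen below. Outside $\calC_{r_0}$ we have $d\ge r_0$, so that region contributes at most $Qr_0^{-5}$. On the shell $\calC_\ell\setminus\calC_{\ell/2}$, with $\ell=2^{-k}r_0$ and $k\ge0$, we have $d\ge\ell/2$. By \eqref{gain1}, the Cauchy--Schwarz inequality and \eqref{step2}, this shell contributes
\[
 \lesssim(\Theta\ell^\sigma)^{1/2}+\Theta\ell^\sigma\lesssim\Theta\ell^{\sigma/2}.
\]
Sum over $k$ and take the supremum over $r$. Since $(1+\vt)^{q+1}\le C(1+K)$, we arrive at
\[
 \Theta\le Qr_0^{-5}+Qr_0^{\sigma/2}\Theta,
\]
with $Q$ independent of $r_0$. A sufficiently small $r_0$ gives $\Theta\lesssim1$, and \eqref{step2} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, part III: higher regularity}\label{sec:high}

\subsection{A product inequality}

For $j\ge0$, let $\mathcal P_j$ be the partition of $\Omega\times(-\infty,t_*]$ into boxes $B\times I$, where $B$ is a dyadic cube of side $2^{-j}$ and $|I|=2^{-4j}$.

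\begin{lemma}\label{lem:prod}
Let $0<\sigma<2$. Suppose that $W\ge0$ satisfies $\iint_{B\times I}W^2\le M2^{-j(1+\sigma)}$ for all $j\ge0$ and all $B\times I\in\mathcal P_j$. Let $g$ be smooth, with zero spatial mean, and vanish for large negative times. Set
\[
 Y(g)=\int_{-\infty}^{t_*}\big(\|g\|_{H^2}^2+\|g_t\|_{H^{-2}}^2\big).
\]
Then, for every integer $j_0\ge0$,
\[
 \int_{-\infty}^{t_*}\big\|W|g|\big\|_{H^{-1}}^2\le C_\sigma M2^{-\sigma j_0}Y(g)+C2^{j_0}\int_{-\infty}^{t_*}\|W\|^2\|g\|^2.
\]
\end{lemma}

\begin{proof}
The Green function of $1-\Delta$ on $\Omega$ is positive and bounded by
\[
 \frac C{|x-y|}\le C\sum_{j\ge0}2^j\mathbf 1_{\{|x-y|\le2^{-j}\}}.
\]
Therefore
\[
 \int\big\|W|g|\big\|_{H^{-1}}^2\le C\sum_{j\ge0}T_j,\qquad
 T_j=2^j\sum_{B\times I\in\mathcal P_j}\int_I\Big(\int_BW|g|\Big)^2.
\]
By Cauchy--Schwarz, $T_j\le2^j\int\|W\|^2\|g\|^2$. We use this bound for $j<j_0$. It remains to prove that $T_j\le CM2^{-\sigma j}Y(g)$ for all $j$.

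First let $G$ be a function with spatial frequencies in $\{\xi\in\mathbb Z^3:|\xi|>2^{j-1}\}$. We claim that
\begin{equation}\label{supsum}
 \sum_{B\times I\in\mathcal P_j}\sup_I\int_B|G|^2\le CY(G).
\end{equation}
Put $r=2^{-j}$ and $H=\Delta^{-1}G_t$. Let $\omega$ be a cutoff equal to $1$ on $B$ and supported in the tripled cube $3B$. Then $\ddt\int\omega|G|^2=2\int H\cdot\Delta(\omega G)$, whence
\[
 \sup_I\int_B|G|^2\le C\iint_{3B\times I}\big(r^{-4}|G|^2+r^{-2}|\nabla G|^2+|\Delta G|^2+|H|^2\big).
\]
Summing over the boxes and using the frequency restriction proves \eqref{supsum}.

Next let $g_i$, for $i\ge0$, be the part of $g$ with frequencies $2^{i-1}<|\xi|\le2^i$. Apply \eqref{supsum} on $\mathcal P_i$ to the functions $2^{-ik}\nabla^kg_i$, $k=0,1,2$. The scaled embedding $H^2(B)\subset L^\infty(B)$ then gives
\[
 \sum_{B\times I\in\mathcal P_i}\sup_{B\times I}|g_i|^2\le C2^{3i}Y(g),
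 \qquad\text{so}\qquad
 \iint W^2|g_i|^2\le CM2^{(2-\sigma)i}Y(g).
\]
Finally, write $g=G+\sum_{i\le j}g_i$. Using Cauchy--Schwarz on each cube, we find
\[
 T_j\le2^{j+1}\sum_{B\times I\in\mathcal P_j}\Big(\iint_{B\times I}W^2\Big)\sup_I\int_B|G|^2
 +2^{1-2j}\Big(\sum_{i\le j}\|Wg_i\|_{L^2_{x,t}}\Big)^2.
\]
Both terms are at most $CM2^{-\sigma j}Y(g)$. For the first we use \eqref{supsum}, and for the second the assumption $\sigma<2$.
\end{proof}

\subsection{The second energy estimate}

Let $L\ge1$, to be fixed below, and set
\begin{align*}
 Z&=1+\|\nabla\mu\|^2+L\io J(\vt)+\rho\|\nabla\vu\|^2,&
 A&=1+|\vu|_{3/2}^2+\|V\|^2,\\
 \calD&=\|\nabla K\|^2+\|\nabla\mu\|_{H^2}^2+\|\nabla\mu_t\|_{H^{-2}}^2,&
 \Phi&=\big\|V|\nabla\mu|\big\|_{H^{-1}}.
\end{align*}
By \eqref{basic1}, we have $\int_{t_1-\tau}^{t_1}A\lesssim1$.

The function $\beta(r)=F'(r)+\lambda r$ is nondecreasing. Testing $-\Delta\fhi+\beta(\fhi)=w+\lambda\fhi$ by $|\beta(\fhi)|\beta(\fhi)$ gives $\|\beta(\fhi)\|_3\le\|w+\lambda\fhi\|_3$. Since $J$ grows like $\vt^{q+2}$ and $q+2>3$, elliptic regularity yields
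\begin{equation}\label{ZZ}
 \|\vt\|_3^2+\|\fhi\|_{W^{2,3}}^2+\|\nabla\vu\|^2\lesssim Z.
\end{equation}
For $\rho=0$, the bound for $\nabla\vu$ comes from
\[
 \|\nabla\vu\|^2\le C\|\nabla\fhi\|_4^4\le C\|\nabla\fhi\|^2\|\fhi\|_{W^{2,3}}^2.
\]
It follows from \eqref{ZZ} and $H^{3/2}\subset W^{1,3}$ that
\begin{equation}\label{lower}
 \|\vu\cdot\nabla\fhi\|_{H^1}^2+\|\vu\vt\|^2+\big\||\nabla\vu|^2\big\|_{6/5}^2\lesssim AZ,
 \qquad \|S\|_{H^{-1}}^2\lesssim\Phi^2+AZ.
\end{equation}
In the last bound we used that the $H^{-1}$ norm is monotone under pointwise domination, because the Green function is positive.

\smallskip\noindent\emph{The velocity.}
If $\rho>0$, we test \eqref{ns} by $-\Delta\vu$. The convective term is at most $C\rho\|\nabla\vu\|_3\|\nabla\vu\|\|\Delta\vu\|$, and the force term is at most $\|\fhi\|_\infty\|\nabla w\|\|\Delta\vu\|$. Hence
\begin{equation}\label{Zu}
 \ddt\rho\|\nabla\vu\|^2\lesssim AZ.
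\end{equation}

\smallskip\noindent\emph{The temperature.}
By \eqref{poinc}, we have $\|K\|_{H^1}\lesssim1+\|\nabla K\|$. Since $\vt^2\le C(1+K)$,
\[
 \|\vt\nabla\mu\|^2\le C\io(1+K)V|\nabla\mu|\lesssim(1+\|\nabla K\|)\Phi.
\]
Testing \eqref{heatdiv} by $K$ gives
\[
 \ddt\io J+\|\nabla K\|^2\le\|\vt\nabla\mu\|\|\nabla K\|+\|S\|_{H^{-1}}\|K\|_{H^1}.
\]
Young's inequality, \eqref{lower} and a comparison of terms in \eqref{heatdiv} now yield
\begin{equation}\label{Zt}
 \ddt\io J+\frac12\|\nabla K\|^2\lesssim\Phi^2+AZ,\qquad
 \|\vt_t\|_{H^{-1}}^2\lesssim\|\nabla K\|^2+\Phi^2+AZ.
\end{equation}

\smallskip\noindent\emph{The chemical potential.}
Differentiating \eqref{ch2} in time gives
\begin{equation}\label{mueq}
 \mu_t+\Delta^2\mu=h:=\Delta(\vu\cdot\nabla\fhi)+F''(\fhi)(\Delta\mu-\vu\cdot\nabla\fhi)-\vt_t.
\end{equation}
As $\|F''(\fhi)\|_3\lesssim1$, we have
\[
 \|h\|_{H^{-1}}^2\lesssim\|\vt_t\|_{H^{-1}}^2+\|\Delta\mu\|^2+AZ.
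\]
Test \eqref{mueq} by $-\Delta\mu$, use $\|\Delta\mu\|^2\le\|\nabla\mu\|\|\nabla\Delta\mu\|$, and then read off $\mu_t$ from the equation. We obtain
\begin{equation}\label{Zm}
 \ddt\|\nabla\mu\|^2+c\big(\|\nabla\mu\|_{H^2}^2+\|\nabla\mu_t\|_{H^{-2}}^2\big)\lesssim\|\nabla K\|^2+\Phi^2+AZ.
\end{equation}

\smallskip\noindent\emph{Closing the estimate.}
Fix $L\lesssim1$ large enough to absorb $\|\nabla K\|^2$ in \eqref{Zm}. Adding \eqref{Zu}, \eqref{Zt} and \eqref{Zm} gives
\[
 Z'+c\calD\lesssim\Phi^2+AZ.
\]
Let $\chi$ be a smooth nondecreasing function that vanishes for $t\le t_1-\tau/2$ and equals $1$ for $t\ge t_1-\tau/4$. We multiply the inequality by $\chi^4$. Since $(q+2)/(q+1)<3/2$, we have $Z\lesssim A+\|\nabla K\|^{3/2}$. Therefore
\[
 4\chi^3\chi'Z\le\tfrac c2\chi^4\|\nabla K\|^2+QA.
\]
For $t_*\in(t_1-\tau/2,t_1]$ it follows that
\begin{equation}\label{preG}
 (\chi^4Z)(t_*)+\int^{t_*}\chi^4\calD\lesssim1+\int^{t_*}\chi^4\Phi^2+\int^{t_*}A\chi^4Z.
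\end{equation}

Apply Lemma~\ref{lem:prod} with $g=\chi^2\nabla\mu$ and $W=V\mathbf 1_{\{t>t_1-\tau/2\}}$. Its hypothesis holds with $M\lesssim1$: we use Proposition~\ref{prop:morrey} for boxes of side at most $R/2$, and \eqref{basic1} for larger boxes. Moreover $Y(g)\lesssim1+\int^{t_*}\chi^4\calD$. Thus
\[
 \int^{t_*}\chi^4\Phi^2\lesssim2^{-\sigma j_0}\Big(1+\int^{t_*}\chi^4\calD\Big)+2^{j_0}\int^{t_*}A\chi^4Z.
\]
For $j_0$ large, the term with $\calD$ is absorbed by the left side of \eqref{preG}. Gronwall's lemma then gives
\begin{equation}\label{second}
 \sup_{[t_1-\tau/4,\,t_1]}Z+\int_{t_1-\tau/4}^{t_1}\calD\lesssim1.
\end{equation}

\subsection{End of proof of Theorem \ref{thm:smooth}}\label{sub:boot}

Estimate \eqref{second} is subcritical, and the rest is a bootstrap with linear theory \cite{LSU,PS}. Each step uses a cutoff in time and shortens the interval slightly. Each membership stated below comes with a bound of the form $Q$.

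\smallskip\noindent\emph{Step 1: the velocity is bounded.}
By \eqref{ZZ} and \eqref{second}, $\fhi$ is bounded, $\nabla\fhi\in L^\infty(L^p)$ for all $p<\infty$, and $\vu\otimes\vv\in L^\infty(L^3)$. Maximal regularity for the Stokes system with forcing in divergence form gives $\nabla\vu\in L^p(L^3)$ for all $p<\infty$. Hence $\vu\in L^p_{x,t}$ for all $p<\infty$. A second application gives $\nabla\vu\in L^p_{x,t}$ for all $p<\infty$, and $\vu\in L^\infty_{x,t}$.

\smallskip\noindent\emph{Step 2: the temperature is bounded.}
Let $\chi$ be a new time cutoff. The function $y=1+\chi\vt$ is initially equal to $1$ and satisfies
\[
 y_t+\vu\cdot\nabla y-\dive(\kappa\nabla y)\le ay,\qquad
 a=|\Delta\mu|+|\nabla\vu|^2+|\nabla\mu|^2+|\chi'|\vt.
\]
We have $\Delta\mu,K\in L^2(L^6)$ and $\nabla\mu\in L^\infty(L^2)\cap L^2(H^2)\subset L^3(L^{12})$. Therefore $a\in L^{3/2}(L^6)$.

Test by $y^{p-1}$, with $p\ge2$, and use only $\kappa\ge1$. With $k=19/18$, the embedding $L^\infty(L^2)\cap L^2(H^1)\subset L^{6k}(L^{12k/5})$ gives
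\[
 \|y\|_{L^{3kp}(L^{6kp/5})}^p\lesssim1+p\|y\|_{L^{3p}(L^{6p/5})}^p.
\]
Iterating from $p=2$ shows that $\vt$ is bounded. Equation \eqref{heat} is now uniformly parabolic, with bounded drift and source in $L^{3/2}(L^6)$. So $\vt$ is H\"older continuous \cite[Ch.~III, Thm.~10.1]{LSU}.

\smallskip\noindent\emph{Step 3: second derivatives of $\fhi$ and $\vu$.}
Now $w\in L^\infty(L^6)$, so $\nabla\fhi$ is bounded. In the equation
\[
 \fhi_t+\Delta^2\fhi=\Delta(F'(\fhi)-\vt)-\dive(\vu\fhi),
\]
both $F'(\fhi)-\vt$ and $\vu\fhi$ are bounded. Hence $\nabla^2\fhi\in L^p_{x,t}$ for all $p<\infty$. By \eqref{ns}, the same holds for $\nabla^2\vu$ and $\rho\vu_t$.

\smallskip\noindent\emph{Step 4: maximal regularity.}
Suppose that $|\nabla\mu|^2+|\Delta\mu|\in L^p_{x,t}$ for some $p\in[2,\infty)$. The equation
\[
 K_t+\vu\cdot\nabla K-\kappa(\vt)\Delta K=\kappa(\vt)\big(|\nabla\vu|^2+|\nabla\mu|^2-\vt\Delta\mu\big)
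\]
has a H\"older continuous leading coefficient, so $K\in W^{2,1}_p$. Recall that $\nabla\Delta\fhi=\nabla F'(\fhi)-\nabla w$. Then $h\in L^p_{x,t}$ in \eqref{mueq}, and therefore $\mu\in W^{4,1}_p$.

The supposition holds for $p=2$ by \eqref{second}. The embeddings of $W^{4,1}_2$ give $\Delta\mu\in L^{14/3}$ and $\nabla\mu\in L^{14}$, so it holds for $p=14/3$. Then $\nabla\mu$ and $\Delta\mu$ are bounded, so it holds for every $p$. Thus $\vt\in W^{2,1}_p$ and, by \eqref{ch1}--\eqref{ch2}, $\fhi\in W^{4,1}_p$ for all $p<\infty$.

\smallskip\noindent\emph{Step 5: positivity.}
The temperature is a positive supersolution of the uniformly parabolic equation
\[
 y_t+\vu\cdot\nabla y-\dive(\kappa\nabla y)+y\Delta\mu=0,
\]
whose coefficients are bounded. By the weak Harnack inequality \cite{Moser,Lieb},
\[
 \int_{t_1-\tau/10}^{t_1-\tau/20}\io\vt\lesssim\min\vt(t_1).
\]
Jensen's inequality and \eqref{entropy} give $\io\vt(t)\ge\exp(\io\log\vt_0)$ for all $t$. This completes the proof of Theorem~\ref{thm:smooth}.\qed

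\subsection{Conclusion}

Suppose that $T^*<\infty$ and $\int_0^{T^*}|\vu|_{3/2}^2<\infty$. By Theorem~\ref{thm:smooth} with $p=16$ and the trace theorem, $z(t)$ stays in a compact subset of $\calX$ as $t\to T^*$. This contradicts Lemma~\ref{lem:local}. So it suffices to bound $\int_0^{T^*}|\vu|_{3/2}^2$.

For (a), this was done after \eqref{FK}.

For (b), take $b=3$ in \eqref{FK} and use $\|\vv\|_3\le C|\vu|_{1/2}$. There is a constant $c_1>0$ such that, as long as $\rho|\vu|_{1/2}\le c_1$,
\[
 \rho|\vu(t)|_{1/2}^2+\int_0^t|\vu|_{3/2}^2\le\rho|\vu_0|_{1/2}^2+Q_0^2.
\]
Hence $\rho|\vu(t)|_{1/2}\le\rho|\vu_0|_{1/2}+\rho^{1/2}Q_0$. With $c_0=c_1/2$, a continuity argument shows that these bounds hold up to $T^*$.

For (c), Young's inequality turns \eqref{FK} into
\begin{equation}\label{serrin}
 \rho\ddt|\vu|_{1/2}^2+|\vu|_{3/2}^2\le C_{\rho,b}\|\vv\|_b^a|\vu|_{1/2}^2+Q_0\|\nabla w\|^2.
\end{equation}
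If $\|\vv\|_b^a$ is integrable on $(0,T^*)$, Gronwall's lemma gives the required bound. Theorem~\ref{thm:main} is proved.\qed

\smallskip
When $\eps>0$, we have $\|\vv\|_\infty\le C_\eps\|\vu\|$. So \eqref{serrin} also shows that the modified system has global strong solutions for every $\rho>0$.

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

Let $z_n$ be the global solution of the modified system with $\eps=1/n$ and datum $e^{\Delta/n}z_0\in\calX$. These data converge to $z_0$ in $L^2\times H^1\times L^1$. By Jensen's inequality,
\[
 e^{\Delta/n}\log\vt_0\le\log\big(e^{\Delta/n}\vt_0\big)\le e^{\Delta/n}\vt_0,
\]
so $\log\vt_n(0)\to\log\vt_0$ in $L^1$ as well. Below, constants may depend on $\rho$ and $z_0$, but not on $n$.

\subsection{The singular times}

By \eqref{basic1}, the measures
\[
 \nu_n=\big(\|\nabla\vu_n\|^2+\|\nabla w_n\|^2\big)\,\mathrm dt
\]
have uniformly bounded mass on $[0,\infty)$. Along a subsequence they converge vaguely to a finite measure $\nu$. Let $\delta>0$ be small, to be fixed below. Call $t>0$ \emph{regular} if
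\[
 \nu([t-h,t+h])<\delta h^{1/2}\qquad\text{for some }0<h<\min\{1,t\}.
\]
Let $\Sigma$ be the set of all other positive times.

Regular times form an open set. Since $\nu$ is finite, all large times are regular with $h=1/2$. By Vitali's covering lemma, the $1/2$-dimensional measure of $\Sigma$ is at most $C\nu([0,\infty))/\delta$. This proves (i).

Let $t$ be regular. For large $n$ we have $\nu_n([t-h,t+h])<\delta h^{1/2}$. So there is $t_n\in(t-h,t-h/2)$ with
\[
 \|\nabla\vu_n(t_n)\|^2\le2\delta h^{-1/2}.
\]
For $t'\in[t_n,t+h]$, set $X(t')=\|\nabla\vu_n\|_{L^4(t_n,t';L^2)}$. We split $\vu_n$ into the free Stokes evolution of $\vu_n(t_n)$ and a forced part. By the energy estimate in $H^{1/2}$ and interpolation, the norm of the forced part in $L^4(H^1)$ is bounded by that of the forcing in $L^2(H^{-1/2})$. Using \eqref{force} and $\|\vv_n\cdot\nabla\vu_n\|_{H^{-1/2}}\le C\|\nabla\vu_n\|^2$, we obtain
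\[
 X(t')\le C\big(h^{1/4}\|\nabla\vu_n(t_n)\|+\delta^{1/2}+X(t')^2\big)\le C\big(\delta^{1/2}+X(t')^2\big).
\]
The function $X$ is continuous and $X(t_n)=0$. We may therefore fix $\delta$, independently of $t,h,n$, so that $X(t+h)\le1$.

Now \eqref{serrin}, with $a=4$ and $b=6$, bounds $\int_{t-h/2}^{t+h}|\vu_n|_{3/2}^2$ by a constant that depends on $h$ but not on $t$ or $n$. By Theorem~\ref{thm:smooth}, in a neighborhood of $t$ the solutions $z_n$ are bounded in $W^{2,1}_p\times W^{4,1}_p\times W^{2,1}_p$ for all $p<\infty$. There the $\vt_n$ are also bounded away from zero.

\subsection{Passage to the limit}

A diagonal subsequence converges in $C^1\times C^3\times C^1$, locally uniformly on the set of regular times. On that set the limit is a strong solution of \eqref{incom}--\eqref{heat}, and it is smooth by Lemma~\ref{lem:local}. Its energy equals $\lim\calE(z_n(0))=\calE(z_0)$. This proves (ii). Taking $h=1/2$ for large $t$ proves (iv).

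Since $\Sigma$ is a null set, $z_n$, $\mu_n$ and their gradients converge almost everywhere. On bounded time intervals, Lemma~\ref{lem:basic} bounds
\[
 \vu_n\text{ in }L^{10/3},\qquad \fhi_n,\nabla\fhi_n\text{ in }L^{14/3},\qquad \nabla\mu_n\text{ in }L^2,\qquad \vt_n\text{ in }L^{q+1}.
\]
In addition, \eqref{entropy} bounds $\log\vt_n$ in $L^2(H^1)$.

Thus every term in the weak forms of \eqref{incom}--\eqref{ch2} and \eqref{entropy} is uniformly integrable, except $\varsigma_n$. These terms pass to the limit. Fatou's lemma applies to $\varsigma_n\ge0$ and gives \eqref{entineq}. It also carries the dissipation bound \eqref{basic1} over to the limit. This proves (iii).\qed

\section{Proof of Theorem \ref{thm:long}}\label{sec:long}

\subsection{Limit points}

By \eqref{unif} and Theorem~\ref{thm:smooth}, the trajectory lies in a compact subset of $\calX$, and it is uniformly continuous in $C^1\times C^3\times C^1$. In particular, $\vt$ stays between two positive constants. The function
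\[
 D=\|\nabla\vu\|^2+\|\nabla\mu\|^2+\|\nabla\vt\|^2
\]
is uniformly continuous, and it is integrable by \eqref{basic1}. Hence $D(t)\to0$.

The quantity $\io\log\vt$ increases to a finite limit, which we call $\log\vt_\infty$. It follows that $\vu\to\boldsymbol0$ and $\vt\to\vt_\infty$ in $C^1$, and that every limit point of $\fhi$ solves \eqref{stat}. Put
\[
 E(\fhi)=\io\Big(\frac12|\nabla\fhi|^2+F(\fhi)\Big).
\]
By conservation of energy, $E$ takes the same value $E_\infty=\calE-\vt_\infty$ at all limit points.

\subsection{Convergence}

Let $F$ be analytic. We use the {\L}ojasiewicz--Simon inequality with a mass constraint \cite{RH,Simon}. For each solution $\fhi_\infty$ of \eqref{stat}, it provides $\alpha\in(0,1/2]$ and $C>0$ such that
\[
 |E(\fhi)-E(\fhi_\infty)|^{1-\alpha}\le C\Big\|w-\io w\Big\|,\qquad w=-\Delta\fhi+F'(\fhi),
\]
for all $\fhi$ that have the same mean as $\fhi_\infty$ and are close to it in $H^2$. The set of limit points is compact. So, for one $\alpha$ and all large $t$,
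\[
 |E(\fhi(t))-E_\infty|^{1-\alpha}\le CD(t)^{1/2}.
\]

Let $H=\log\vt_\infty-\io\log\vt\ge0$. By \eqref{entropy}, we have $-H'\ge cD$. Conservation of energy gives
\[
 \io\vt-\vt_\infty=E_\infty-E(\fhi)-\frac\rho2\|\vu\|^2.
\]
Expanding $\log\vt$ around the mean of $\vt$, we find
\[
 H\le C\Big(\Big|\io\vt-\vt_\infty\Big|+\|\nabla\vt\|^2\Big)\le CD^{\frac1{2(1-\alpha)}}.
\]
Therefore $-(H^\alpha)'\ge cD^{1/2}$ as long as $H>0$. If $H$ vanishes at some time, then $D=0$ from that time on. In both cases $D^{1/2}$ is integrable at infinity.

By \eqref{ch1}, we have $\|\fhi_t\|_{H^{-1}}\le CD^{1/2}$. Hence $\fhi(t)$ converges in $H^{-1}$, and by compactness also in $C^3$.

\subsection{The attractor}

Let $\rho=0$. By Theorem~\ref{thm:main}, the solutions define a continuous semigroup on $\calX$. The set $\calX_{M,m,R}$ is relatively closed, and it is positively invariant by the conservation laws and \eqref{entropy}.

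Since $U\le Q_0$, Theorem~\ref{thm:smooth} with $\tau=1$ and $p=16$ applies uniformly to all trajectories starting in $\calX_{M,m,R}$. It shows that for $t\ge1$ they all lie in one compact subset $\mathcal K$ of $\calX_{M,m,R}$. The $\omega$-limit set of this compact absorbing set is the global attractor \cite[Ch.~I, Thm.~1.1]{Temam}. It attracts $\mathcal K$ uniformly, and hence all of $\calX_{M,m,R}$.\qed

\end{document}
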